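\documentclass[final,1p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{no}[thm]{Standing notation}
\newtheorem*{note}{Note}
\newcommand{\U}{\mathscr{U}}
\newcommand{\F}{\mathscr{F}}

\begin{document}

\begin{frontmatter}
\title{Surjectivity, distality and equicontinuity of semiflows by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a semigroup $T$ act by continuous maps on a compact Hausdorff space $X$. Auslander and Dai proved that the action is equicontinuous and surjective exactly when it is uniformly distal, and that a distal, or an equicontinuous surjective, action generates a group of homeomorphisms with the same property. We prove these theorems in full generality by counting arguments, with no enveloping semigroup, idempotent, minimal set or function space. The new step is a direct proof that a distal map is onto: if it omitted a point, then Hilbert's hotel, continued through the ordinals, would produce more distinct points than the space contains. For the statements on equicontinuity the finite pigeonhole principle suffices.
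\end{abstract}
\end{frontmatter}

\tableofcontents

\section{Introduction}\label{sec1}

Let $X$ be a compact $T_2$-space and $T$ a semigroup with identity $e$. By a \textit{semiflow} $(T,X)$ we mean an action $(t,x)\mapsto tx$ in which $e$ acts as the identity and every map $x\mapsto tx$ is continuous. A topology on $T$ will play no part. We assume neither that $X$ is metrizable nor that $T$ is abelian.

The purpose of this paper is to give a simpler proof of the main theorems of Auslander and Dai \cite{AD}. They are restated below as Theorems~\ref{main1} and~\ref{main2}.

\begin{no}\label{notation}
\begin{enumerate}
\item $T$ acts on $X\times X$ by $t(x,y)=(tx,ty)$, and a single self-map acts on pairs in the same way. We put $TA=\bigcup_{t\in T}tA$, and $\overline{A}$ is the closure of $A$.
\item $\varDelta_X$ is the diagonal of $X\times X$, and $\U_X$ is the family of its symmetric neighborhoods. This is a base for the uniformity of $X$ (cf.~\cite[Chapter~6]{Kel}). In particular, each $\varepsilon\in\U_X$ contains $\eta\circ\eta\circ\eta$ for some $\eta\in\U_X$.
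\item $(T,X)$ is \textit{surjective}, respectively \textit{invertible}, when all its maps are onto, respectively bijective. In the second case they are homeomorphisms. Then $\langle T\rangle$ is the group they generate, and the semiflow $(T^{-1},X)$ of their inverses is the \textit{reflection} of $(T,X)$.
\end{enumerate}
\end{no}

\subsection{Basic notions and a preliminary lemma}\label{sec1.1}

We use the definitions of \cite{AD}. A semiflow $(T,X)$ is
\begin{description}
\item[(a)] \textit{equicontinuous} if for each $\varepsilon\in\U_X$ some $\delta\in\U_X$ satisfies $T\delta\subseteq\varepsilon$;
\item[(b)] \textit{distal} if, whenever $x\ne y$, the orbit $T(x,y)$ misses some member of $\U_X$;
\item[(c)] \textit{uniformly distal} if for each $\varepsilon\in\U_X$ there is $\delta\in\U_X$ such that, for all $x,y\in X$ and $t\in T$, $(tx,ty)\in\delta$ implies $(x,y)\in\varepsilon$.
\end{description}
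A continuous self-map $f$ is called distal, or uniformly distal, if the semiflow of its iterates $f^n$, $n\ge0$, is so.

Both (\textbf{b}) and (\textbf{c}) have the form
\begin{equation}\label{star}
\overline{TA}\cap\varDelta_X=\emptyset.\tag{$\star$}
\end{equation}
Distality requires \eqref{star} for the sets $A=\{(x,y)\}$ with $x\ne y$. Uniform distality requires it for the sets $A=(X\times X)\setminus\varepsilon$ with $\varepsilon\in\U_X$. Each set of the first kind lies in one of the second kind, so (\textbf{c}) implies (\textbf{b}).

\begin{lem}[{cf.~\cite[\S1.1.3]{AD}}]\label{dual}
An invertible semiflow is uniformly distal iff its reflection is equicontinuous. In particular, a uniformly distal group of homeomorphisms is equicontinuous.
\end{lem}

\begin{proof}
Both conditions say that for each $\varepsilon$ there is $\delta$ with $t^{-1}\delta\subseteq\varepsilon$ for all $t\in T$. A group is its own reflection.
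\end{proof}

Compactness will be used through two standard facts about a compact $T_2$-space $Y$.
\begin{description}
\item[(d)] Given a sequence $(y_n)$ in $Y$ and $\delta\in\U_Y$, there are $m<n$ with $(y_m,y_n)\in\delta$. Indeed, finitely many open sets $V$ with $V\times V\subseteq\delta$ cover $Y$, and one of them contains two terms.
\item[(e)] Let $\F$ be an ultrafilter, and let points $y(\xi)\in Y$ be given for all $\xi$ in some member of $\F$. Then they have a unique limit $\lim_{\F}y(\xi)$. It belongs to every closed set $C$ with $\{\xi\,|\,y(\xi)\in C\}\in\F$. Limits in $Y\times Y$ are taken coordinatewise.
\end{description}

\subsection{Main theorems}\label{sec1.2}

The first theorem is \cite[Theorem~1.13]{AD}, with uniform distality added in (1) and (3). Part (1) is proved in \S\ref{sec2}. The other parts are deduced in \S\ref{sec4} from the result on single maps in \S\ref{sec3.1}.

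\begin{thm}[Auslander--Dai]\label{main1}
For every semiflow $(T,X)$ the following hold.
\begin{enumerate}
\item[$(1)$] Equicontinuity and surjectivity together imply uniform distality, and hence distality.
\item[$(2)$] Distality implies invertibility.
\item[$(3)$] Distality and uniform distality each pass from $(T,X)$ to $(\langle T\rangle,X)$.
\item[$(4)$] When $(T,X)$ is invertible, equicontinuity passes from $(T,X)$ to $(\langle T\rangle,X)$.
\end{enumerate}
\end{thm}

The second theorem is an immediate consequence.

\begin{thm}[{Auslander--Dai; cf.~\cite[Theorem~1.14 and Proposition~6.1]{AD}}]\label{main2}
The following conditions on a semiflow $(T,X)$ are equivalent:
\begin{enumerate}
\item[\rm(i)] it is equicontinuous and surjective;
\item[\rm(ii)] it is uniformly distal;
\item[\rm(iii)] it is invertible, and its reflection is equicontinuous and surjective.
\end{enumerate}
\end{thm}

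\begin{proof}
(i)$\Rightarrow$(ii) is (1) of Theorem~\ref{main1}, and (iii)$\Rightarrow$(ii) follows from Lemma~\ref{dual}. Assume (ii). By (2) and (3) of Theorem~\ref{main1}, $(T,X)$ is invertible and $\langle T\rangle$ is uniformly distal. So $\langle T\rangle$ is equicontinuous by Lemma~\ref{dual}. It contains the maps of both $T$ and $T^{-1}$, which gives (i) and (iii).
\end{proof}

The earlier proofs known to us obtain (2) and (3) from one of two structural results, which go back to Ellis \cite{E58}:
\begin{quote}
\textit{The enveloping semigroup of a distal semiflow is a group. Every point of a distal semiflow is almost periodic.}
\end{quote}
See \cite[Lemma~6.7 and Proposition~6.10]{AD} and \cite[\S13]{NS}. To reach them, one makes $\overline{T}\subseteq X^X$ or $\beta T$ into a compact right-topological semigroup, proves that such a semigroup has idempotents, and relates idempotents to proximal pairs; for a recent instance see \cite[Lemma~2.8]{BDGL}. Alternatively, one combines minimal sets in infinite powers of $X$ with maximal almost periodic sets, as in \cite[Theorem~5.1]{AD}. Part (4) has two proofs in \cite[Theorem~6.12]{AD}. Both show that the closure of $T$ in a function space is a group, one by the enveloping semigroup and the other by Ascoli's theorem and idempotents. Both directions of \cite[Theorem~1.14]{AD} then rest on (4).

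The present proof is simpler in two respects. First, the structural results are replaced by the mere surjectivity of one distal map, and this is proved directly from (\textbf{e}) by a single recursion (Theorem~\ref{onto}). As far as we know, that argument is new. Second, (4) needs no proof of its own once the word ``uniformly'' is kept in (1) and (3). The recursion, like the earlier proofs, uses the axiom of choice. It is needed only for non-uniform distality: by \S\ref{sec3.2}, the pigeonhole principle (\textbf{d}) is enough for (1), (4) and all of Theorem~\ref{main2}.

\subsection{An application}\label{sec1.3}

Theorem~\ref{main2} contains the part of Reflection principle~I of \cite{AD} that concerns equicontinuity. The remaining parts follow as well.

\begin{cor}[{cf.~\cite[Reflection principle~I]{AD}}]
An invertible semiflow $(T,X)$ is distal, respectively minimal and distal, iff its reflection is. Here ``minimal'' means that all orbits are dense.
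\end{cor}

\begin{proof}
$T$ and $T^{-1}$ generate the same group. If one of them is distal, then so is this group by (3) of Theorem~\ref{main1}, and hence so is the other. In that case Proposition~\ref{closure} below, with $A=\{(x,x)\}$, gives $\overline{Tx}=\overline{\langle T\rangle x}=\overline{T^{-1}x}$ for each $x\in X$.
\end{proof}

\section{Uniform distality of equicontinuous surjective semiflows}\label{sec2}

In this section we prove (1) of Theorem~\ref{main1}. The argument is that of \cite[Lemma~2.3 and Proof~(I) of Theorem~2.1]{AD}, merged into one step. Our only addition is to observe that its $\delta$ does not depend on the pair of points.

\begin{thm}\label{unif}
Every equicontinuous surjective semiflow $(T,X)$ is uniformly distal.
\end{thm}

\begin{proof}
Given $\varepsilon\in\U_X$, choose $\eta,\delta\in\U_X$ with $\eta\circ\eta\circ\eta\subseteq\varepsilon$ and $T\delta\subseteq\eta$. Suppose $(tx,ty)\in\delta$. By surjectivity, for each $n\ge1$ there is a pair $(x_n,y_n)$ with $t^n(x_n,y_n)=(x,y)$. By (\textbf{d}) in $X\times X$, there are $m<n$ with $(x_n,x_m)\in\delta$ and $(y_m,y_n)\in\delta$. Put $k=n-m\ge1$. The three pairs
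\[
(x,t^kx)=t^n(x_n,x_m),\qquad (t^kx,t^ky)=t^{k-1}(tx,ty),\qquad (t^ky,y)=t^n(y_m,y_n)
\]
lie in $T\delta\subseteq\eta$. Hence $(x,y)\in\varepsilon$, as required.
\end{proof}

\section{Why is a distal map surjective?}\label{sec3}

This section contains the main step. Of its three parts, only \S\ref{sec3.1} is needed for Theorems~\ref{main1} and~\ref{main2}.

\subsection{Using Hilbert's hotel}\label{sec3.1}

Think of the points of the space as rooms, and suppose $f$ omits the room $a$. On each day all guests move by $f$, and a new guest takes the room $a$. On a day numbered by a limit ordinal, the guests first go to the limits of their earlier positions. Distality keeps any two guests apart through these limits, so the hotel can never fill up. In the proof, $x_\alpha(\gamma)$ is the room occupied on day $\gamma$ by the guest who arrived on day $\alpha$.

\begin{thm}\label{onto}
Every distal map $f$ of a compact $T_2$-space $Y$ into itself is onto.
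\end{thm}

\begin{proof}
Suppose $a\in Y\setminus fY$. Fix an ordinal $\kappa$ of cardinality greater than that of $Y$. For $0<\gamma\le\kappa$, the intervals $[\beta,\gamma)$ with $\beta<\gamma$ are non-empty and nested, so we may choose an ultrafilter $\F_\gamma$ on $[0,\gamma)$ containing them all. Define points $x_\alpha(\gamma)\in Y$, for $\alpha\le\gamma\le\kappa$, by recursion on $\gamma$:
\begin{equation}\label{hotel}
x_\gamma(\gamma)=a,\qquad x_\alpha(\gamma)=f\Bigl(\lim\nolimits_{\F_\gamma}x_\alpha(\xi)\Bigr)\quad\text{for }\alpha<\gamma.
\end{equation}
The limit exists by (\textbf{e}), since $x_\alpha(\xi)$ is already defined for all $\xi\in[\alpha,\gamma)$.

Fix $\alpha<\beta<\kappa$, and put $z(\gamma)=(x_\alpha(\gamma),x_\beta(\gamma))$ for $\beta\le\gamma\le\kappa$. The pair $z(\beta)$ lies in $fY\times\{a\}$, so it is off the diagonal. By distality, the closed set
\[
C=\overline{\{f^nz(\beta)\,|\,n\ge0\}}
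\]
misses $\varDelta_Y$, and by continuity $fC\subseteq C$. If $\beta<\gamma\le\kappa$ and $z(\xi)\in C$ for all $\xi\in[\beta,\gamma)$, then \eqref{hotel} and (\textbf{e}) give
\[
z(\gamma)=f\Bigl(\lim\nolimits_{\F_\gamma}z(\xi)\Bigr)\in fC\subseteq C.
\]
Since $z(\beta)\in C$, induction yields $z(\kappa)\in C$, and so $x_\alpha(\kappa)\ne x_\beta(\kappa)$.

Thus $\alpha\mapsto x_\alpha(\kappa)$ is an injection of $\kappa$ into $Y$, contrary to the choice of $\kappa$. This proves Theorem~\ref{onto}.
\end{proof}

\begin{note}
Running a construction through the ordinals until a cardinality bound fails is a familiar device. Gutman and Li \cite{GL} use it, with inverse limits, to prove the uniqueness of the universal minimal flow. Di Nasso and Tachtsis \cite{DT} use it in place of Zorn's lemma to construct idempotent ultrafilters. In \eqref{hotel} the ultrafilters are chosen independently of $f$ and of one another, and no algebraic property is asked of them.
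\end{note}

\subsection{Using the finite pigeonhole principle}\label{sec3.2}

When $f$ is uniformly distal, the guests stay uniformly apart and the contradiction comes after finitely many days. What remains is the classical proof that an isometry of a compact metric space into itself is onto (cf.~Freudenthal and Hurewicz \cite{FH}).

\begin{proof}[\textbf{Proof of Theorem~\ref{onto} for uniformly distal $f$}]
Suppose $a\notin fY$. The compact set $\{a\}\times fY$ misses $\varDelta_Y$, so it misses some $\varepsilon\in\U_Y$. Take $\delta$ as in (\textbf{c}). Then $(f^ma,f^na)=f^m(a,f^{n-m}a)\notin\delta$ for all $m<n$, which contradicts (\textbf{d}).
\end{proof}

\subsection{A by-product: the Auslander--Ellis theorem}\label{sec3.3}

Two points are \textit{proximal} if the orbit closure of the pair meets the diagonal. The same recursion gives the classical existence theorem for proximal pairs, which is usually derived from idempotents.

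\begin{prop}[{Auslander \cite{A60}, Ellis \cite{E60}}]
Let $(T,X)$ be a semiflow, $a\in X$, and $M\subseteq\overline{Ta}$ a non-empty closed set with $TM\subseteq M$. Then $a$ is proximal to a point of $M$.
\end{prop}

\begin{proof}
Pick $b\in M$ and an ultrafilter $\mathscr{G}$ on $T$ containing $\{t\,|\,ta\in V\}$ for every neighborhood $V$ of $b$. Put $fx=\lim_{\mathscr{G}}tx$ for $x\in X$. By (\textbf{e}), $f$ sends the compact set $Y=M\cup\{a\}$ into $M$, and $fC\subseteq C$ for every closed $T$-invariant set $C\subseteq X\times X$. Carry out \eqref{hotel} in $Y$; this does not require $f$ to be continuous. By cardinality, $x_\alpha(\kappa)=x_\beta(\kappa)$ for some $\alpha<\beta<\kappa$. Let $y=x_\alpha(\beta)\in M$. The induction in \S\ref{sec3.1}, applied to $C=\overline{T(y,a)}$, shows that $C$ contains the diagonal point $(x_\alpha(\kappa),x_\beta(\kappa))$.
\end{proof}

\section{Dynamics of the generated group}\label{sec4}

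It remains to prove (2), (3) and (4) of Theorem~\ref{main1}. As in \cite[Proof~II of Proposition~6.10]{AD}, we show that orbit closures in $X\times X$ are invariant under the inverse maps. There this comes from almost periodicity, while here Theorem~\ref{onto} is enough. We also take the orbit of an arbitrary set, so that both kinds of distality are handled at once.

\begin{prop}\label{closure}
A distal semiflow $(T,X)$ is invertible, and $\overline{\langle T\rangle A}=\overline{TA}$ for every $A\subseteq X\times X$.
\end{prop}

\begin{proof}
Each $t\in T$ is a distal map of $X$. It is therefore 1-1, and it is onto by Theorem~\ref{onto}.

The set $C=\overline{TA}$ is compact, contains $A$, and satisfies $tC\subseteq C$ for each $t\in T$. The map $t\colon C\to C$ is distal, because two distinct points of $C$ differ in some coordinate, and in that coordinate their iterates stay apart. Theorem~\ref{onto} gives $tC=C$, and hence $t^{-1}C=C$. So $\langle T\rangle A\subseteq C$ and $\overline{\langle T\rangle A}\subseteq\overline{TA}$. The opposite inclusion is trivial.
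\end{proof}

\begin{note}
If $(T,X)$ is uniformly distal, then so is $t\colon C\to C$, as one sees by applying (\textbf{c}) in each coordinate. In that case both uses of Theorem~\ref{onto} are covered by \S\ref{sec3.2}.
\end{note}

\begin{proof}[\textbf{Proof of Theorem~\ref{main1}}]
Part (1) is Theorem~\ref{unif}, and (2) is contained in Proposition~\ref{closure}. By the same proposition, for a distal semiflow the condition \eqref{star} is unchanged when $T$ is replaced by $\langle T\rangle$. This gives both assertions of (3). Finally, let $(T,X)$ be invertible and equicontinuous. It is uniformly distal by (1), so $(\langle T\rangle,X)$ is uniformly distal by (3), and hence equicontinuous by Lemma~\ref{dual}. This gives (4) and proves Theorem~\ref{main1}.
\end{proof}

\begin{thebibliography}{10}
\addcontentsline{toc}{section}{References}

\bibitem{A60}
J.~Auslander, \textit{On the proximal relation in topological dynamics}. Proc. Amer. Math. Soc. \textbf{11} (1960), 890--895.

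\bibitem{AD}
J.~Auslander and X.~Dai, \textit{Minimality, distality and equicontinuity for semigroup actions on compact Hausdorff spaces}. Discrete Contin. Dyn. Syst. \textbf{39} (2019), 4647--4711; arXiv:1708.00996.

\bibitem{BDGL}
A.~Blahodatna, L.~Detmold, D.~Glasscock and A.\,N.~Le, \textit{The local dynamical structure of $\Delta^*$ sets via a new Furstenberg family algebra}. Preprint, 2026; arXiv:2610.10416.

\bibitem{DT}
M.~Di Nasso and E.~Tachtsis, \textit{Idempotent ultrafilters without Zorn's Lemma}. arXiv:1701.03301.

\bibitem{E58}
R.~Ellis, \textit{Distal transformation groups}. Pacific J. Math. \textbf{8} (1958), 401--405.

\bibitem{E60}
R.~Ellis, \textit{A semigroup associated with a transformation group}. Trans. Amer. Math. Soc. \textbf{94} (1960), 272--281.

\bibitem{FH}
H.~Freudenthal and W.~Hurewicz, \textit{Dehnungen, Verk\"urzungen, Isometrien}. Fund. Math. \textbf{26} (1936), 120--122.

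\bibitem{GL}
Y.~Gutman and H.~Li, \textit{A new short proof for the uniqueness of the universal minimal space}. Proc. Amer. Math. Soc. \textbf{141} (2013), 265--267.

\bibitem{Kel}
J.\,L.~Kelley, \textit{General Topology}. Van Nostrand, New York, 1955.

\bibitem{NS}
A.~Nagar and M.~Singh, \textit{Topological dynamics of enveloping semigroups}. arXiv:1810.12854.

\end{thebibliography}
\end{document}
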